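\documentclass[11pt,leqno]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\newcommand{\eps}{\epsilon}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\RR}{\mathbb R}
\newcommand{\CC}{\mathbb C}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\TT}{\mathbb T}
\newcommand{\EE}{\mathbb E}
\newcommand{\MM}{\mathbb M}
\newcommand{\cA}{\mathcal A}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\cI}{\mathcal I}
\newcommand{\cN}{\mathcal N}
\newcommand{\cO}{\mathcal O}
\newcommand{\be}{\mathbf e}
\newcommand{\bb}{\mathbf b}
\newcommand{\im}{\operatorname{Im}}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lem}[theo]{Lemma}
\newtheorem{ass}[theo]{Assumption}
\theoremstyle{definition}
\newtheorem{rem}[theo]{Remark}
\newtheorem{nota}[theo]{Notations}
\numberwithin{equation}{section}

\begin{document}

\title{\textbf{Hyperbolic boundary problems with large oscillatory coefficients: a short proof of the uniform estimates}}
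\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of M.~Williams's energy estimates, uniform in the wavelength $\eps$, for weakly stable hyperbolic boundary problems with an $O(1)$ oscillatory zero-order coefficient. One resolvent identity controls the interaction of any two Fourier modes, and one weight absorbs the whole cascade of interactions. The only substantial result quoted is Kreiss's constant coefficient theory. The argument covers both the one-sided and the two-sided theorem, under slightly weaker hypotheses and in one case with a smaller amplification exponent. We also recover Williams's double amplification theorem, using Cauchy estimates in $\eps$ in place of profile equations.
\end{abstract}

\tableofcontents

\section{Introduction}

This paper concerns the following system on $\Omega=\{(t,x_1,x_2):x_2\ge0\}$:
\begin{align}\label{pb}
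\begin{split}
&\partial_tu+B_1\partial_{x_1}u+B_2\partial_{x_2}u+\cD(\phi_N/\eps)u=F(t,x,\phi_0/\eps)\ \text{ in }x_2>0,\\
&Bu=G(t,x_1,\phi_0/\eps)\ \text{ on }x_2=0,\qquad u=0\ \text{ in }t<0.
\end{split}
\end{align}
The unknown takes values in $\CC^N$, the matrices $B_1,B_2,B$ are constant, and $\cD,F,G$ have period $2\pi$ in their last argument. The uniform Lopatinski condition fails in the manner of the WR class of \cite{BRSZ}. The phase $\phi_0=\beta_l\cdot(t,x_1)$ points in a direction of failure, and $\phi_N=\phi_0+\omega_N(\beta_l)x_2$ is an incoming characteristic phase.

Such systems model the linearizations met in the theories of Mach stems \cite{MR} and vortex sheets \cite{AM}. Already when $\cD=0$, solutions lose a derivative \cite{C} and oscillatory data are amplified by $1/\eps$ \cite{CG}. Because of this loss, the term $\cD u$ cannot simply be absorbed. Estimates uniform in $\eps$ were proved for coefficients of size $O(\eps)$ in \cite{CGW}, and for $\cD(\theta)=e^{\ii\theta}I$ in \cite{W1}.

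The main theorem of Williams \cite[Theorem 2.11]{W2} treats general $\cD$ with positive Fourier spectrum and bounds the additional amplification by a power $\eps^{-\EE}$. It is accompanied by an estimate for two-sided spectra and by an example of double amplification \cite[Theorems 2.12, 2.15]{W2}. Zahl \cite{Z} adapted the same method to further two-sided problems, at frequencies small compared with $1/\eps$. We know of no other proof of Williams's theorems. Here we reprove all three, using no lemma from these papers. The main theorem is proved in sections \ref{s3} and \ref{s4}.

\subsection{Iteration estimate}

As in \cite{W2}, put $u=U(t,x,\phi_0/\eps)$, multiply \eqref{pb} by $-\ii B_2^{-1}$, and absorb this factor in $F$. Write $\beta_l=(\sigma_l,\eta_l)$, $D_y=-\ii\partial_y$ and $\cA(\tau,\eta)=-B_2^{-1}(\tau+\eta B_1)$. The \emph{singular system} for $U(t,x,\theta)$ is
\begin{align}\label{sing}
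\begin{split}
&D_{x_2}U-\cA\Big(D_t+\frac{\sigma_l}{\eps}D_\theta,\,D_{x_1}+\frac{\eta_l}{\eps}D_\theta\Big)U-\ii B_2^{-1}\cD\Big(\theta+\frac{\omega_N(\beta_l)x_2}{\eps}\Big)U=F,\\
&BU=G\ \text{ on }x_2=0,\qquad U=0\ \text{ in }t<0.
\end{split}
\end{align}
Let $V_k,f_k,g_k$ be the Laplace--Fourier transforms in $(t,x_1)$, at $\zeta=(\tau,\eta)=(\sigma-\ii\gamma,\eta)$, of the $k$-th Fourier coefficients of $U,F,G$. With $D=D_{x_2}$, $X_k=\zeta+k\beta_l/\eps$ and $M_r=\ii B_2^{-1}\widehat\cD(r)$, we get
\begin{align}\label{ode}
(D-\cA(X_k))V_k=h_k:=\sum_{r\in\ZZ}e^{\ii r\omega_N(\beta_l)x_2/\eps}M_rV_{k-r}+f_k,\qquad BV_k(0)=g_k.
\end{align}
We work at fixed $\zeta$. For a suitable norm $\cN_k$ of $V_k$, Proposition \ref{iter} gives
\[
\cN_k\le\frac C\gamma\sum_r|M_r|\Big(1+\frac{|r|}{\rho(k-r,k)}\Big)\cN_{k-r}+\text{data},
\]
where $\rho\ge\eps\gamma$ is an explicit distance to resonance.

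\subsection{One and two-sided cascades}

When $\cD$ has positive spectrum, information moves along increasing chains of indices, and $\rho$ is small on at most $\EE$ steps of any chain. Let $\EE_k$ be the largest number of such steps in a chain ending at $k$. Multiplying $\cN_k$ by $\min\{1,\eps\gamma\}^{\EE_k}$ cancels every large factor, and Young's inequality finishes the proof. Under the hypotheses of the two-sided theorem $\rho=\infty$, and no weight is needed.

\subsection{Remarks on the proofs}

Several ideas come from \cite{W1,W2}: the system \eqref{ode}, the numbers $\Omega_{i,j}$ below, the counting of large factors, and the use of a norm in which outgoing components are divided by the Lopatinski determinant. A similar weighting appears in \cite[Chapter 8]{BS}. Our identity \eqref{res} is an operator form of Williams's integration by parts. The simplification comes from three changes.

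First, we freeze eigenvalues and projectors at the bad direction $\beta$. If $d$ is the distance from $X_k$ to $\RR\beta$, freezing the eigenvalues costs $O(d)$, while the boundary amplifies by $|X_k|/d$. The factors $d$ cancel. Thus $X_{k-r}$ need not lie near $\RR\beta$, and the resonance function becomes linear. This removes the cones of aperture $\delta/|r|$, the extensions of eigenvectors, and the case analysis of \cite[section 3]{W2}.

Second, the norm $\cN_k$ includes the right side of the equation. The iteration estimate then has a single sum instead of a double one.

Third, the estimate is never iterated. The weight described above, an instance of the familiar longest-path potential on a graph, replaces the tree expansions of \cite[section 4]{W2}.

\begin{nota}
Constants $c,C$ and those implied by $\lesssim$, $\sim$, $O(\cdot)$ do not depend on $\eps,\zeta,k,r$ or on the functions estimated. We write $\|\cdot\|$ for the norm of $L^2(\RR_+)$, and $[V]=\|V\|+\gamma^{-1/2}|V(0)|$ for $V\in H^1(\RR_+)$.
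\end{nota}

\section{Assumptions and main results}

The structural assumptions are those of \cite{W2}.

\begin{ass}\label{A1}
The matrices $B_1,B_2,B$ are real. For $(\eta,\xi)\in\RR^2\setminus0$, the eigenvalues of $\eta B_1+\xi B_2$ are real and distinct. The matrix $B_2$ is invertible with $p$ positive eigenvalues, $1\le p\le N-1$, and $B$ is $p\times N$ of rank $p$.
\end{ass}

Let $\Xi=\{(\sigma-\ii\gamma,\eta)\ne0:\gamma\ge0\}\subset\CC\times\RR$. For $\gamma>0$ the matrix $\cA(\zeta)$ has no real eigenvalue. The stable subspace $\EE^s(\zeta)$ of $\ii\cA(\zeta)$ has dimension $p$ and extends continuously to $\Xi$ \cite{K}.

A real unit vector $\beta$ is \emph{hyperbolic} if $\cA(\beta)$ is diagonalizable over $\RR$. By Assumption \ref{A1} its eigenvalues $\omega_j(\beta)$ are then simple. They and their eigenprojectors $P_j^\beta$ extend to holomorphic functions $\omega_j(X),\Pi_j(X)$ of $X=(\tau,\eta)\in\CC^2$ near $\beta$. Since $\cA$ is linear, we can extend them further by $\omega_j(zX)=z\omega_j(X)$ and $\Pi_j(zX)=\Pi_j(X)$ for $z\in\CC\setminus0$.

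We have $\tau+\lambda(\eta,\omega_j(\tau,\eta))=0$ for some eigenvalue $\lambda(\eta,\xi)$ of $\eta B_1+\xi B_2$. Differentiating shows that $\partial_\tau\omega_j(\beta)$ is real and nonzero. The index $j$ is \emph{outgoing} if this number is positive, and \emph{incoming} otherwise. The incoming eigenvectors span $\EE^s$, so we may take the outgoing and incoming index sets to be $\cO=\{1,\dots,N-p\}$ and $\cI=\{N-p+1,\dots,N\}$. With $\mathbf r_j$ spanning the range of $P_j^\beta$, the Lopatinski determinant is
\[
\Delta(X)=\det\big(B\Pi_j(X)\mathbf r_j\big)_{j\in\cI}.
\]

\begin{ass}\label{A2}
For $\gamma>0$ we have $\ker B\cap\EE^s(\zeta)=\{0\}$. The set $\Upsilon_0$ of real unit vectors at which this fails is nonempty. Each $\beta\in\Upsilon_0$ is hyperbolic and satisfies $\partial_\tau\Delta(\beta)\ne0$.
\end{ass}

Let $\beta=(\sigma_\beta,\eta_\beta)\in\Upsilon_0$. As $\Delta$ is homogeneous of degree zero, Euler's identity gives $\eta_\beta\ne0$. So $\Delta$ is a holomorphic function of $\tau/\eta$ with a simple zero at $\sigma_\beta/\eta_\beta$, and in a complex conic neighborhood of $\beta$
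\begin{align}\label{lop}
|\Delta(X)|\sim|\eta_\beta\tau-\sigma_\beta\eta|\,/\,|X|.
\end{align}
Hence the compact set $\Upsilon_0$ is finite, and by homogeneity $\Upsilon_0=-\Upsilon_0$. Fix $\beta_l\in\Upsilon_0$, and a set $\Upsilon_0^+\ni\beta_l$ containing one vector from each pair $\pm\beta$. Put
\[
L=\frac{|\Upsilon_0|}2-1,\qquad \alpha=\eps\,(\sigma,\eta)\cdot\beta_l,\qquad
\Omega_{i,j}=\frac{\omega_i(\beta_l)-\omega_N(\beta_l)}{\omega_j(\beta_l)-\omega_i(\beta_l)}\quad(i\in\cO,\ j\in\cI\setminus\{N\}).
\]
The projection of $X_k$ on $\RR\beta_l$ is $(\alpha+k)\beta_l/\eps$. Let $\Gamma_\delta$ be the set of $X\in\Xi$ such that $X/|X|$ is within $\delta$ of $\beta_l$ or $-\beta_l$.

Write $U^\gamma=e^{-\gamma t}U$, let $\Lambda_D$ be the Fourier multiplier with symbol $|X_k|$, and set
\[
\kappa=\max\{1,(\eps\gamma)^{-1}\}.
\]
We say that \emph{the uniform estimate holds with exponent $\EE$} if there are $K,\gamma_0$ such that
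\begin{align}\label{est}
|U^\gamma|_{L^2}+\frac{|U^\gamma|_{x_2=0}|_{L^2}}{\sqrt\gamma}\le K\kappa^{\EE}\Big[\frac{|\Lambda_DF^\gamma|_{L^2}}{\gamma^2}+\frac{|\Lambda_DG^\gamma|_{L^2}}{\gamma^{3/2}}\Big]
\end{align}
whenever $0<\eps\le1$, $\gamma\ge\gamma_0$, and $U$ solves \eqref{sing} with $U^\gamma\in L^2$ and $F^\gamma,G^\gamma\in H^1$. Assumptions \ref{A1} and \ref{A2} are in force from now on.

\begin{theo}[One-sided spectrum]\label{T1}
Assume $\widehat\cD(r)=0$ for $r<0$ and $\sum r^2|\widehat\cD(r)|<\infty$.

(a) Suppose there are $\eps_0,\delta_0,\lambda_{i,j}>0$ and $\MM_{i,j}\ge0$ with the following property. For $\eps\le\eps_0$, $\delta\le\delta_0$, $\zeta\in\Xi$, and every strictly increasing sequence of integers $(k_n)_{n\in\ZZ}$ with steps $r_n=k_n-k_{n-1}$, at most $\MM_{i,j}$ indices $n$ satisfy
\[
X_{k_n},X_{k_{n-1}}\in\Gamma_{\delta/r_n}\quad\text{and}\quad|\alpha+k_{n-1}-r_n\Omega_{i,j}|<\lambda_{i,j}.
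\]
Then the uniform estimate holds with $\EE=L+\sum_{i\in\cO,\,j\in\cI\setminus\{N\}}\MM_{i,j}$.

(b) If all $\Omega_{i,j}$ lie in $(-1,0)$, the hypothesis of (a) holds with $\lambda_{i,j}=\frac13\min\{-\Omega_{i,j},1+\Omega_{i,j}\}$ and $\MM_{i,j}=1$, which gives $\EE=L+|\cO|(|\cI|-1)$. In fact one can take $\EE=L+\min\{1,|\cI|-1\}$.

(c) If $\widehat\cD(r)\ne0$ for at most $P$ positive values of $r$, then for arbitrary $\Omega_{i,j}$ the uniform estimate holds with $\EE=L+P|\cO|(|\cI|-1)$.
\end{theo}

\begin{theo}[Two-sided spectrum]\label{T2}
If $\Upsilon_0=\{\pm\beta_l\}$, $\cI=\{N\}$ and $\sum|r||\widehat\cD(r)|<\infty$, the uniform estimate holds with $\EE=0$.
\end{theo}

\begin{rem}
1) The corresponding theorems in \cite{W2} assume $\widehat\cD(0)=0$, and $|\widehat\cD(r)|\lesssim|r|^{-4}$ or $|r|^{-3}$ respectively. These conditions imply ours. The last assertion of (b) is not in \cite{W2}.

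2) In \cite{W2} the factor $\kappa^\EE$ is written $(\eps\gamma)^{-\EE}$. The two agree for $\gamma\le1/\eps$. When $\EE\ge1$, the factor $(\eps\gamma)^{-\EE}$ cannot be kept for all larger $\gamma$. Indeed, take $U=t_+^2e^{-t}\psi(x)$ with $0\neq\psi\in C_c^\infty(x_2>0)$, and define $F,G$ by \eqref{sing}. For fixed $\eps$ and $\gamma\to\infty$, we have $|U^\gamma|_{L^2}\sim\gamma^{-5/2}$, while the bracket in \eqref{est} is $O(\gamma^{-5/2})$.
\end{rem}

For the last theorem let $N=3$, $\cI=\{2,3\}$ and $\Upsilon_0=\{\pm\beta_l\}$. Put $\phi_j=\phi_0+\omega_j(\beta_l)x_2$, $\Phi=(\phi_1,\phi_2,\phi_3)$ and $\Omega_T=\Omega\cap\{t\le T\}$. Since $\partial_\tau\Delta(\beta_l)\neq0$, the map $B$ has rank one on $\EE^s(\beta_l)$. Let $\be$ span its kernel, and let $\bb$ be a nonzero row vector annihilating its range.

\begin{theo}[Double amplification]\label{T3}
Suppose $\phi_2+\phi_3=2\phi_1$. Consider \eqref{pb} on $\Omega_T$ with $\cD(\theta)=e^{\ii\theta}M$, $F=0$ and $G=\eps g(t,x_1)e^{\ii\theta}$, where $M$ is constant and $g\in H^\infty((-\infty,T]\times\RR)$ vanishes in $t<0$.

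(a) There is a unique solution $u^\eps\in H^\infty(\Omega_T)$. It equals $U^\eps(t,x,\phi_0/\eps)$ for a solution $U^\eps$ of \eqref{sing} to which Theorem \ref{T1}(c) applies.

(b) There are profiles $U_n\in H^\infty(\Omega_T\times\TT^3)$, independent of $\eps$, such that for every $J\ge-1$
\[
\Big|u^\eps-\sum_{n=-1}^J\eps^nU_n(t,x,\Phi/\eps)\Big|_{L^\infty(\Omega_T)}=O(\eps^{J+1}).
\]

(c) Suppose $P_1^{\beta_l}B_2^{-1}MP_2^{\beta_l}\be\ne0$. If $0<T'\le T$ and $\bb g\not\equiv0$ in $t<T'$, then $U_{-1}\not\equiv0$ in $t<T'$, and $|u^\eps|_{L^\infty(\Omega_{T'})}\gtrsim1/\eps$ for small $\eps$.
\end{theo}

Part (c) makes explicit the genericity condition of \cite{W2}; see Remark \ref{generic}. No small divisor hypothesis is needed.

\section{Iteration estimate}\label{s3}

\subsection{Tools for the iteration estimate}

Throughout, $\gamma>0$. For $y\in H^1(\RR_+)$, integrating $\partial_{x_2}|y|^2$ gives
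\begin{align}
[y]&\lesssim\gamma^{-1}\|(D-z)y\|&&\text{if }\im z\le-c\gamma,\label{out}\\
[y]&\lesssim\gamma^{-1}\|(D-z)y\|+\gamma^{-1/2}|y(0)|&&\text{if }\im z\ge c\gamma.\label{in}
\end{align}
In the first case $D-z:H^1\to L^2$ is bijective, with inverse $R_zh=-\ii\int_{x_2}^\infty e^{\ii z(x_2-y)}h(y)\,dy$. Thus $[R_zh]\lesssim\gamma^{-1}\|h\|$.

For $\beta\in\Upsilon_0^+$, decompose $X=(\sigma-\ii\gamma,\eta)$ orthogonally in $\CC\times\RR=\RR^3$:
\[
X=s\beta+Y,\qquad s=s_\beta(X)\in\RR,\qquad d=d_\beta(X):=|Y|\ge\gamma.
\]
Fix $\delta_1\in(0,1)$ so small that the cones $\cC_\beta=\{d\le\delta_1|s|\}$ are disjoint, and that on $\cC_\beta$
\begin{align}\label{cone}
\begin{split}
&(a)\quad\omega_j(X)=s\,\omega_j(\beta)+O(d),\qquad\Pi_j(X)=P_j^\beta+O(d/|s|),\\
&(b)\quad\im\omega_j(X)\le-c\gamma\ \ (j\in\cO),\qquad\im\omega_j(X)\ge c\gamma\ \ (j\in\cI),\\
&(c)\quad|v|\lesssim(|s|/d)\,|Bv|\quad\text{for }v\in\EE^s(X).
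\end{split}
\end{align}
Here (a) follows from homogeneity. Part (b) holds because $\omega_j$ is real for $\gamma=0$ and $\partial_\tau\omega_j$ is close to $\partial_\tau\omega_j(\beta)$ on both halves of the cone. Part (c) is Cramer's rule with \eqref{lop}, since $|\eta_\beta\tau-\sigma_\beta\eta|\sim d$.

Outside the cones we use Kreiss's theorem in its local form (\cite{K}; see \cite[section 4.1]{MZ}). It states that if $\ker B\cap\EE^s=\{0\}$ on a compact subset $\mathcal K$ of the unit sphere of $\Xi$, then for $X/|X|\in\mathcal K$, $\gamma>0$ and $V\in H^1$,
\begin{align}\label{kreiss}
[V]\lesssim\gamma^{-1}\|(D-\cA(X))V\|+\gamma^{-1/2}|BV(0)|.
\end{align}

Our norm on $H^1$ is
\begin{align}\label{norm}
\cN_X(V)=[V]+\frac1\gamma\|(D-\cA(X))V\|+\sum_{\beta\in\Upsilon_0^+}\frac{|s_\beta(X)|}{d_\beta(X)}\sum_{j\in\cO}[P_j^\beta V].
\end{align}

\begin{lem}\label{one}
Let $V\in H^1$, $h=(D-\cA(X))V$ and $g=BV(0)$. Then
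\begin{align}\label{one1}
\cN_X(V)\lesssim\frac{\|h\|}\gamma+\frac{|X||g|}{\gamma^{3/2}}+\frac{|s|}d\sum_{i\in\cO}[R_{\omega_i(X)}h].
\end{align}
The last term is present only if $X$ lies in some $\cC_\beta$, and then $s,d,\omega_i$ refer to that $\beta$. In particular,
\begin{align}\label{one2}
\cN_X(V)\lesssim|X|\big(\gamma^{-2}\|h\|+\gamma^{-3/2}|g|\big).
\end{align}
\end{lem}

\begin{proof}
For each $\beta$ with $X\notin\cC_\beta$, the weight in \eqref{norm} is at most $1/\delta_1$, and the corresponding term is $\lesssim[V]$. So if $X$ lies in no cone, \eqref{kreiss} suffices.

Let $X\in\cC_\beta$ and $V^j=\Pi_j(X)V$, so that $(D-\omega_j(X))V^j=\Pi_j(X)h$. For $i\in\cO$ this gives $[V^i]\lesssim[R_{\omega_i(X)}h]$. By \eqref{cone}(c), for $j\in\cI$,
\[
|V^j(0)|\lesssim\frac{|s|}d\Big(|g|+\sum_{i\in\cO}|V^i(0)|\Big).
\]
Since $1\le|s|/d\le|X|/\gamma$, estimate \eqref{in} now bounds $[V]$ by the right side of \eqref{one1}. Finally, \eqref{cone}(a) gives $\frac{|s|}d[P_i^\beta V]\lesssim\frac{|s|}d[V^i]+[V]$.
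\end{proof}

The next lemma estimates the last term of \eqref{one1} when $h$ is produced by another mode. Its frequency $X'$ may lie anywhere.

\begin{lem}\label{two}
Let $X\in\cC_\beta$ and $X'=s'\beta+Y'$ have the same $\gamma$, and put $d'=d_\beta(X')$. Let $i\in\cO$, $\xi\in\RR$ and $z=\omega_i(X)-\xi$. For $1\le j\le N$ define
\[
E_j=s\,\omega_i(\beta)-s'\omega_j(\beta)-\xi,\qquad\Theta_j=d+d'+|E_j|+\mathbf 1_{j\in\cO}\,|s'|.
\]
Then for every $V\in H^1$,
\[
\Theta_j\,[P_j^\beta R_zV]\lesssim\frac{d+d'}\gamma\,\cN_{X'}(V).
\]
\end{lem}

\begin{proof}
Put $W=R_zV$ and $\cN=\cN_{X'}(V)$. By \eqref{out}, $[W]\lesssim\cN/\gamma$. This handles the part $d+d'$ of $\Theta_j$. For $j\in\cO$, the definition \eqref{norm} gives
\[
|s'|\,[P_j^\beta W]\lesssim\gamma^{-1}|s'|\,\|P_j^\beta V\|\le\gamma^{-1}d'\cN.
\]
For the part $|E_j|$, observe that $R_z(D-z)V=V$ implies
\begin{align}\label{res}
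(z-\cA(X'))W=R_z(D-\cA(X'))V-V.
\end{align}
The right side has $[\,\cdot\,]$ norm $\lesssim\cN$. By \eqref{cone}(a) and the linearity of $\cA$,
\[
P_j^\beta(z-\cA(X'))=E_jP_j^\beta+O(d+d').
\]
Hence $|E_j|\,[P_j^\beta W]\lesssim\cN+(d+d')[W]\lesssim\gamma^{-1}(d+d')\cN$, because $d\ge\gamma$.
\end{proof}

\subsection{Amplification factors and the iteration estimate}

For integers $m$ and $k=m+r$, let $\rho(m,k)$ be the smallest of the numbers
\begin{align}\label{rho}
\eps\,d_\beta(X_k)\quad(\beta\in\Upsilon_0^+\setminus\{\beta_l\}),\qquad
\eps\gamma+|\alpha+m-r\Omega_{i,j}|\quad(i\in\cO,\ j\in\cI\setminus\{N\}).
\end{align}
Set $\rho=\infty$ if the list is empty. In all cases $\rho\ge\eps\gamma$.

\begin{prop}[Iteration estimate]\label{iter}
Let $V_k\in H^1$ solve \eqref{ode}, the sums converging absolutely in $L^2$. Put $\cN_k=\cN_{X_k}(V_k)$ and $q_k=|X_k|(\gamma^{-2}\|f_k\|+\gamma^{-3/2}|g_k|)$. Then
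\begin{align}\label{it}
\cN_k\le\frac C\gamma\sum_r|M_r|\Big(1+\frac{|r|}{\rho(k-r,k)}\Big)\cN_{k-r}+Cq_k.
\end{align}
\end{prop}

\begin{proof}
\textbf{1. Reduction.} Apply \eqref{one1} with $X=X_k$ and $h=h_k$. The first two terms, and the contribution of $f_k$ to the third, are bounded by the right side of \eqref{it}. So assume $X\in\cC_\beta$, and fix $i\in\cO$ and $r$. Put $X'=X_{k-r}$, $\xi=r\omega_N(\beta_l)/\eps$ and $z=\omega_i(X)-\xi$. Since $R_{\omega_i(X)}e^{\ii\xi x_2}=e^{\ii\xi x_2}R_z$, Lemma \ref{two} gives
\[
\frac{|s|}d\big[R_{\omega_i(X)}\big(e^{\ii\xi x_2}M_rV_{k-r}\big)\big]\lesssim\frac{|M_r|}\gamma\,\cN_{k-r}\sum_{j=1}^N\frac{d+d'}d\cdot\frac{|s|}{\Theta_j}.
\]
It remains to show, with $\rho=\rho(k-r,k)$, that
\begin{align}\label{goal}
\frac{d+d'}d\cdot\frac{|s|}{\Theta_j}\lesssim1+\frac{|r|}\rho.
\end{align}
Write $\omega_j=\omega_j(\beta)$. As $|X-X'|=|r|/\eps$, we have $E_j=s(\omega_i-\omega_j)+O(|r|/\eps)$. Therefore
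\begin{align}\label{sb}
|s|\lesssim|E_j|+|r|/\eps\quad(j\ne i),\qquad|s|\le|s'|+|r|/\eps.
\end{align}

\textbf{2. The case $\beta\ne\beta_l$.} Here $Y-Y'=r\beta_l^\perp/\eps$, where $\beta_l^\perp\ne0$ is the component of $\beta_l$ orthogonal to $\beta$. So $|r|/\eps\lesssim d+d'$, and \eqref{sb} gives $|s|\lesssim\Theta_j$ for every $j$. Moreover $(d+d')/d\le2+|r|/(\eps d)\le2+|r|/\rho$. This proves \eqref{goal}.

\textbf{3. The case $\beta=\beta_l$.} Here $d'=d$, $s'=(\alpha+k-r)/\eps$ and $s-s'=r/\eps$. Thus
\[
E_j=s(\omega_i-\omega_N)-s'(\omega_j-\omega_N).
\]
Since $\omega_i\ne\omega_N$, we get $|s|\lesssim\Theta_j$ if $j\in\cO$ or $j=N$. For the remaining $j$, write
\[
\eps E_j=(\omega_i-\omega_j)(\alpha+k-r-r\Omega_{i,j}).
\]
Together with $d\ge\gamma$, this shows $\eps\Theta_j\gtrsim\rho$. Now \eqref{sb} gives $|s|/\Theta_j\lesssim1+|r|/\rho$.
\end{proof}

\section{Cascade estimates}\label{s4}

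\subsection{Counting the large amplification factors}

In the one-sided case, a \emph{step} is a pair of integers $m<k$ with $M_{k-m}\ne0$. A \emph{chain} is a finite sequence $k_0<\dots<k_n$, $n\ge0$, whose consecutive pairs are steps. Given $\lambda_0>0$, call a step \emph{bad} if $\rho(m,k)<\lambda_0$.

\begin{prop}\label{count}
In each case of Theorem \ref{T1} there is $\lambda_0\in(0,1]$, independent of $\eps$ and $\zeta$, such that no chain has more than $\EE$ bad steps.
\end{prop}

\begin{proof}
\textbf{1.} Take $2\lambda_0\le|\beta_l^\perp|$ for each $\beta\in\Upsilon_0^+\setminus\{\beta_l\}$. The component of $\eps X_k$ orthogonal to $\beta$ changes by $\beta_l^\perp$ when $k$ increases by one. Hence $\eps d_\beta(X_k)<\lambda_0$ for at most one $k$. These directions therefore account for at most $L$ bad steps of a chain. Every other bad step $(m,m+r)$ satisfies, for some $i\in\cO$ and $j\in\cI\setminus\{N\}$,
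\begin{align}\label{bad}
|\alpha+m-r\Omega_{i,j}|<\lambda_0.
\end{align}

\textbf{2. Part (a).} Take $\lambda_0\le\min\lambda_{i,j}$, and fix a chain and a pair $(i,j)$. Choose a noninteger $\alpha'$ so close to $\alpha$ that the steps satisfying \eqref{bad} still do so with $\alpha'$ in place of $\alpha$. Extend the chain to an increasing sequence indexed by $\ZZ$. Apply the hypothesis with $\eps=\eps_0$ and $\zeta=\alpha'\beta_l/\eps_0$. For this choice every $X_k$ is a nonzero real multiple of $\beta_l$, so the cone conditions hold automatically. Thus at most $\MM_{i,j}$ steps satisfy \eqref{bad}.

\textbf{3. Part (b).} Take $\lambda_0\le\min\lambda_{i,j}$. If $r\ge1$ and $|\alpha+m-r\Omega_{i,j}|<\lambda_{i,j}$, then
\[
\alpha+m<\Omega_{i,j}+\lambda_{i,j}<0<1+\Omega_{i,j}-\lambda_{i,j}<\alpha+m+r.
\]
An increasing sequence jumps over the point $-\alpha$ at most once. This verifies the hypothesis of (a) with $\MM_{i,j}=1$. It also shows that all pairs $(i,j)$ together account for at most one bad step.

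\textbf{4. Part (c).} Take $\lambda_0\le\frac12$. For each of the at most $P|\cO|(|\cI|-1)$ triples $(r,i,j)$, at most one integer $m$ satisfies \eqref{bad}.
\end{proof}

\subsection{Proof of Theorems \ref{T1} and \ref{T2}}

\textbf{1. The weight.} For Theorem \ref{T1}, let $\EE_k\le\EE$ be the largest number of bad steps in a chain ending at $k$, and put $\mu_r=1+|r|/\lambda_0$. Appending a step $(k-r,k)$ to a chain shows that $\EE_k\ge\EE_{k-r}$, and that $\EE_k\ge\EE_{k-r}+1$ if the step is bad. Since $1/\rho\le\kappa$, it follows that whenever $M_r\ne0$,
\begin{align}\label{weight}
\kappa^{-\EE_k}\Big(1+\frac{|r|}{\rho(k-r,k)}\Big)\le\mu_r\,\kappa^{-\EE_{k-r}}.
\end{align}
(For $r=0$ this is trivial.) For Theorem \ref{T2} the list \eqref{rho} is empty, so \eqref{weight} holds with $\EE_k=0$ and $\mu_r=1$. In both theorems
\[
S:=\sum_r(1+|r|)\mu_r|M_r|<\infty.
\]

\textbf{2. Absorption.} For almost every $(\sigma,\eta)$, the sequences $(\|V_k\|)$ and $(q_k)$ lie in $\ell^2$ and \eqref{ode} holds. Then $(\|h_k\|)\in\ell^2$ and $V_k\in H^1$. For $n\ge1$ put
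\[
y_k=\frac{\kappa^{-\EE_k}\,\cN_k}{1+|k|/n}.
\]
The denominator serves only to ensure, through \eqref{one2}, that $y\in\ell^2$. Combining \eqref{it}, \eqref{weight} and $1+|k-r|/n\le(1+|r|)(1+|k|/n)$, we obtain
\[
y_k\le\frac C\gamma\sum_r(1+|r|)\mu_r|M_r|\,y_{k-r}+Cq_k.
\]
For $\gamma\ge\gamma_0:=1+2CS$, Young's inequality gives $|y|_{\ell^2}\le2C|q|_{\ell^2}$. Letting $n\to\infty$,
\begin{align}\label{final}
|(\cN_k)|_{\ell^2}\le2C\kappa^\EE\,|(q_k)|_{\ell^2}.
\end{align}
Since $[V_k]\le\cN_k$, squaring and integrating in $(\sigma,\eta)$ yields \eqref{est} by Plancherel's theorem.\qed

\section{Multiple amplification}

We now prove Theorem \ref{T3}. Write $\omega_j=\omega_j(\beta_l)$ and $P_j=P_j^{\beta_l}$, and extend $g$ to an element of $H^\infty(\RR^2)$. Throughout, $\gamma\ge\gamma_0$ with $\gamma_0$ large. By the Paley--Wiener theorem, a function that is holomorphic in $\tau$ and bounded by $C|\zeta|^n|\hat g(\zeta)|$ is the transform of a function in $e^{\gamma t}H^\infty$ vanishing in $t<0$.

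\subsection{The exact solution}

The system \eqref{ode} reads
\begin{align}\label{ex}
(D-\cA(X_k))V_k=e^{\ii\omega_3x_2/\eps}M_1V_{k-1},\qquad BV_k(0)=\eps\hat g\,\mathbf 1_{k=1}.
\end{align}
Set $V_k=0$ for $k\le0$. By Assumption \ref{A2}, \eqref{ex} then determines $V_1,V_2,\ldots\in H^1$ uniquely, and they are holomorphic in $\tau$. We have $\rho(k-1,k)\ge\frac12$ for all but at most one $k$, so \eqref{it} gives $\cN_k\lesssim2^{-k}\kappa q_1$. The equation then yields
\begin{align}\label{exb}
\|D^mV_k\|\le C_m2^{-k}(k|\zeta|/\eps)^{m+1}|\hat g|\qquad(m\ge0).
\end{align}
Thus the $V_k$ define a solution $U^\eps\in e^{\gamma t}H^\infty$ of \eqref{sing}, and $u^\eps=U^\eps(t,x,\phi_0/\eps)$ solves \eqref{pb}.

For uniqueness, let $u\in H^\infty(\Omega_T)$ solve \eqref{pb} with zero data, and let $T'<T$. Choose a cutoff $\chi(t)$ equal to $1$ for $t\le T'$ and to $0$ near $T$. Then $v=\chi u$ solves \eqref{pb} with zero boundary data and a source supported in $t\ge T'$. The functions $\hat v(X_k,\cdot)$ solve \eqref{ode}. Integrating the square of \eqref{final} over the strip $0\le\alpha<1$ gives $|e^{-\gamma t}v|_{L^2}=O(e^{-\gamma T'})$ as $\gamma\to\infty$. Hence $u=0$ in $t<T'$, and (a) is proved.

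\subsection{Construction of the profiles}

Fix $\zeta$, and let $\eps$ be \emph{complex} with $0<|\eps|<\eps_\zeta:=\delta_2|\zeta|^{-2}$, where $\delta_2$ is small. For $k\ge1$ we have $X_k=(k/\eps)(\beta_l+\eps\zeta/k)$. So $\Pi_j^k:=\Pi_j(X_k)$ is bounded and holomorphic in $(\eps,\tau)$, and
\[
\nu_j^k:=\omega_j(X_k)-k\omega_j/\eps=\nu_j+O(|\eps||\zeta|^2),\qquad\nu_j:=\nabla\omega_j(\beta_l)\cdot\zeta.
\]
Consequently $\im\nu_1^k\le-c\gamma$ and $\im\nu_2^k,\im\nu_3^k\ge c\gamma$. Also $|\nu_j^k|\le A/2$, where $A=C|\zeta|\ge\gamma$. By \eqref{lop}, the restriction of $B$ to the range of $\Pi_2^k+\Pi_3^k$ has an inverse $S_k$ with $|S_k|\lesssim k/(|\eps|\gamma)$.

We look for $V_k$ in the form
\begin{align}\label{ansatz}
V_k=\sum_{a+b=k,\ a,b\ge0}e^{\ii(a\omega_2+b\omega_3)x_2/\eps}\,v_{a,b}(x_2).
\end{align}
Put $v_{a,b}^j=\Pi_j^kv_{a,b}$ and $v_{a,-1}=v_{0,0}=0$. Then \eqref{ex} holds provided
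\begin{align}
&(D-\nu_j^k+\varpi_j/\eps)v_{a,b}^j=\Pi_j^kM_1v_{a,b-1},\qquad(\varpi_1,\varpi_2,\varpi_3)=(\omega_2-\omega_3)\Big(\frac{a-b}2,-b,a\Big),\label{int}\\
&\sum_{a+b=k}(v_{a,b}^2+v_{a,b}^3)(0)=S_k\Big(\eps\hat g\,\mathbf 1_{k=1}-B\sum_{a+b=k}v_{a,b}^1(0)\Big).\label{bdy}
\end{align}
We solve these equations by induction on $k$, in the Banach space with norm $|v|_*=\sup_{m\ge0}A^{-m}[D^mv]$. On this space $D$ has norm at most $A$.

\begin{itemize}
\item[(i)] If $\varpi_j\ne0$, then $|\varpi_j/\eps|\ge3A$ for small $\delta_2$. A Neumann series solves \eqref{int}, with $|v_{a,b}^j|_*\lesssim|\eps|\,|v_{a,b-1}|_*/|\varpi_j|$.
\item[(ii)] If $j=1$ and $a=b$, we apply $R_{\nu_1^k}$, which commutes with $D$. This gives $|v_{a,a}^1|_*\lesssim|v_{a,a-1}|_*$.
\item[(iii)] There remain $v_{k,0}^2$ and $v_{0,k}^3$, whose traces are now fixed by \eqref{bdy}. Each solves an equation $(D-\nu)v=h$ with $\im\nu\ge c\gamma$. From \eqref{in} and $[D^{m+1}v]\le\frac A2[D^mv]+[D^mh]$ we get $|v|_*\lesssim\gamma^{-1}|h|_*+\gamma^{-1/2}|v(0)|$.
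\end{itemize}
The Neumann series converge locally uniformly, so each $v_{a,b}$ is holomorphic in $(\eps,\tau)$.

\begin{lem}\label{slow}
We have $|v_{a,b}|_*\lesssim2^{-a-b}|\hat g|/|\eps|$.
\end{lem}

\begin{proof}
\textbf{1.} Put $m_k=|v_{k,0}|_*+|v_{0,k}|_*$. For $a\ge1$, each passage from $v_{a,b-1}$ to $v_{a,b}$ gains a factor $C|\eps|\le\frac18$, except the one with $b=a$, which costs a constant. Hence
\begin{align}\label{dec}
|v_{a,b}|_*\lesssim8^{-b}m_a\quad(a\ge1),\qquad|v_{a,a-1}|_*\lesssim|\eps|\,8^{-a}m_a\quad(a\ge2).
\end{align}

\textbf{2.} Let $k=a+b$. If $a\ne b$, then $k/|a-b|\le1+2b$. So (i), (ii) and \eqref{dec} give
\[
\frac k{|\eps|}\,|v_{a,b}^1|_*\lesssim4^{-b}m_a\qquad\text{for }a,b\ge1,\ (a,b)\ne(1,1).
\]
In the remaining cases, $v_{k,0}^1=0$, $\ k|v_{0,k}^1|_*/|\eps|\lesssim m_{k-1}$, and $|v_{1,1}^1|_*\lesssim m_1$. By (i), the components $v_{a,b}^2,v_{a,b}^3$ with $\varpi_j\neq0$ are $O(|\eps|\,|v_{a,b-1}|_*)$, and $|\eps|\le1/\gamma$. Inserting these bounds in \eqref{bdy} and (iii), we find
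\begin{align}\label{rec}
m_k\le\frac C\gamma\sum_{b=1}^{k-1}4^{-b}m_{k-b}+C|\hat g|\,\mathbf 1_{k=1}+\frac{Cm_1}{|\eps|}\,\mathbf 1_{k=2}.
\end{align}
For large $\gamma_0$, induction gives $m_1\lesssim|\hat g|$ and $m_k\lesssim2^{-k}|\hat g|/|\eps|$. The lemma follows from \eqref{dec}.
\end{proof}

Thus $\eps v_{a,b}$ is bounded and holomorphic on the punctured disc, and extends to $\eps=0$. By Cauchy's estimates,
\begin{align}\label{laurent}
v_{a,b}=\sum_{n\ge-1}\eps^nv_{a,b,n},\qquad|v_{a,b,n}|_*\lesssim2^{-a-b}\eps_\zeta^{-n-1}|\hat g|.
\end{align}
The $v_{a,b,n}$ are holomorphic in $\tau$. They are therefore the transforms of functions $U_{a,b,n}(t,x)$ vanishing in $t<0$, and
\[
U_n:=\sum_{a,b}U_{a,b,n}(t,x)\,e^{\ii(a\theta_2+b\theta_3)}\in H^\infty(\Omega_T\times\TT^3).
\]

\subsection{Conclusion of the proof of Theorem \ref{T3}}

\textbf{1. Part (b).} Fix $\gamma$ and a real $\eps\in(0,1]$. Let $Z_k$ be the exact $V_k$ minus the sum \eqref{ansatz} with each series \eqref{laurent} truncated at $n=J$. We claim that
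\begin{align}\label{err}
\sum_k\sup_{x_2}|Z_k|\le C_J\,\eps^{J+1}|\zeta|^{C_J}|\hat g|.
\end{align}
If $\eps\le\eps_\zeta/2$, the full sum \eqref{ansatz} solves \eqref{ex} and so equals $V_k$. Then \eqref{err} follows by summing the tail of \eqref{laurent}, since $\sup|v|\lesssim A|v|_*$. If $\eps>\eps_\zeta/2$, then $1/\eps\lesssim|\zeta|^2$. In that case \eqref{err} follows by bounding the two terms of $Z_k$ separately, with \eqref{exb} and \eqref{laurent}. The right side of \eqref{err} is integrable in $(\sigma,\eta)$, so inverting the transform proves (b).

\textbf{2. Part (c).} Put $\ell=\eta_l\tau-\sigma_l\eta$, and let $\eps\to0$ with $\zeta$ fixed. By Cramer's rule, $(\eps/k)S_k\to\be\bb/\ell$ for a suitable normalization of $\bb$. Equations \eqref{int} and \eqref{bdy} then give
\[
v_{1,0}\to\frac{\bb\hat g}\ell\,e^{\ii\nu_2x_2}P_2\be,\qquad
v_{1,1}^1\to\frac{\bb\hat g}{\ell(\nu_2-\nu_1)}\,e^{\ii\nu_2x_2}P_1M_1P_2\be,\qquad v_{0,2}^1\to0.
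\]
Let $w=\sum_{a+b=2}U_{a,b,-1}|_{x_2=0}$. Using \eqref{bdy} with $k=2$,
\[
\hat w=\lim_{\eps\to0}\eps V_2(0)=-\frac{2\,(\bb BP_1M_1P_2\be)}{\ell^2(\nu_2-\nu_1)}\,(\bb\hat g)\,\be.
\]
The row vector $\bb B$ is nonzero and annihilates the ranges of $P_2$ and $P_3$. It therefore does not annihilate the nonzero vector $P_1M_1P_2\be$. So $(\bb g)\be$ is obtained from $w$ by applying a differential operator, whose symbol is a constant multiple of $\ell^2(\nu_2-\nu_1)$. It follows that $w\not\equiv0$ in $t<T'$.

Now $w$ is a Fourier coefficient of the continuous function $U_{-1}(t,x_1,0,\theta,\theta,\theta)$, which is thus nonzero at some point with $t<T'$. The phase $\phi_0/\eps$ takes every value modulo $2\pi$ within distance $O(\eps)$ of that point. Part (b) with $J=-1$ gives the lower bound on $u^\eps$.\qed

\begin{rem}\label{generic}
The condition in (c) says that $P_1B_2^{-1}MP_2\ne0$ and $P_2\be\ne0$. The first is the condition on $M$ in \cite{W2}, and the second is used tacitly there. Both are necessary. If either fails, then $v_{1,1}^1=O(\eps)$, the last term of \eqref{rec} can be replaced by a bounded one, and $U_{-1}=0$.
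\end{rem}

\section{Discussion}

Proposition \ref{iter} makes no assumption on the sign of the spectrum of $\cD$ or on the numbers $\Omega_{i,j}$. These enter only through the existence of a bounded sequence $(\EE_k)$ satisfying \eqref{weight}. For a two-sided spectrum a path can return to a bad step and repeat it, and then no such sequence exists. The present argument therefore does not settle the two-sided case with several incoming phases raised in \cite{W2,Z}.

\end{document}
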